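\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\K}{{\cal K}}
\newcommand{\N}{{\cal N}}
\newcommand{\PP}{{\cal P}}
\newcommand{\R}{{\cal R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Completeness and norms of Bethe vectors for the $q$-boson model:\\
all couplings and all root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
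\maketitle

\section{Introduction}

The {\it $q$-boson model} \cite{BBT,BIK} is an integrable system of bosons
hopping on a ring of $M+1$ sites. It is a lattice counterpart of the Bose gas
with delta interaction, repulsive for $q<1$ and attractive for $q>1$.
N.~V.~Tsilevich \cite{Ts} translated the {\it quantum inverse scattering method}
(QISM) \cite{KBI} for this model into the language of {\it symmetric
functions} \cite{Mac}. She showed that the creation operator $B(u)$ multiplies
by a truncated generating function $Q_M(u^2)$, and that the coordinates of the
Bethe vector $B(u_1)\ldots B(u_N)|0\rangle$ are Hall--Littlewood functions of
$x_j=u_j^2$ with parameter $t=q^2$. This holds for all $q\ge0$, but it does not
tell which Bethe vectors are eigenvectors, whether there are enough of them, or
what their norms are.

Our aim is to answer these questions in the whole range of the coupling and for
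an arbitrary root system.

The answers are known in the repulsive case. For $-1<t<1$, J.~F.~van~Diejen
proved completeness and orthogonality in \cite{vD06}, and he has recently
proved \cite{vD26} the Gaudin-type norm formula conjectured in \cite{vD07}.
C.~Korff \cite{Korff} proved completeness with $t$ treated as an
indeterminate, and identified the state space with a quotient of the algebra of
symmetric functions. For other root systems, completeness in the repulsive case
is due to van~Diejen, Emsiz, and Zurri\'an \cite{DE13,DEZ18,DEZ21}, while the
orthogonality and the norm formula were conjectured in \cite{DE13}. For
untwisted types and a single small parameter, a closely related orthogonality
relation was obtained geometrically by Andersen, Gukov, and Pei \cite{AGP}.

We treat all these models together in Sec.~\ref{sec:alcove}, allowing unequal
parameters and the five parameters of the open chain. For {\it all complex
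values} of the parameters at which the scalar product is defined, we realize
the state space as a quotient of the algebra of symmetric functions and prove
that every joint eigenvector is a Bethe vector (Proposition~\ref{prop:real}).
Whenever the scalar product is positive, the Bethe vectors form an orthogonal
basis (Corollary~\ref{cor:pos}). Their parameters are the critical points of
the Yang--Yang function {\it on the quotient of the torus by the Weyl group},
and their norms are given by its Hessian (Proposition~\ref{prop:norm}). This
description of the parameters and norms applies to all Bethe vectors unless
the couplings satisfy a multiplicative relation, which never happens in the
purely repulsive or purely attractive regime. The repulsive case settles the
conjectures of \cite{DE13}.

For the $q$-boson model itself the result takes the following form
(Sec.~\ref{sec:q}). Let $q\ge0$, $q\ne1$. There are exactly $\binom{N+M}{N}$
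polynomials $\chi(z)=z^N+\sum_{l<N}\chi_lz^l$ with $\chi_0\ne0$ for which the
remainder $\sum_{k<N}r_kz^k$ of $\chi(tz)+z^{M+1}t^N\chi(z/t)$ modulo $\chi(z)$
vanishes. The Bethe vectors $\Psi(x)$ built from their roots form an orthogonal
eigenbasis of the $N$-particle space, the transfer matrix has simple spectrum,
and
$$
\|\Psi(x)\|^2=(t-1)^{-N}\det\left(\partial r_k/\partial\chi_l\right).
$$
For $q>1$ the roots of $\chi$ may coincide, so the usual Bethe Ansatz with
distinct roots is in general incomplete.

Finally, in Sec.~\ref{sec:gas} we pass to the Bose gas on a Weyl alcove. In
type $A$ with repulsion, Gaudin's norm formula \cite{Gau} was proved by Korepin
\cite{Kor}, and orthogonality and completeness by Dorlas \cite{Dor}. For
general root systems with repulsion, Emsiz \cite{Em} proved completeness and
conjectured the orthogonality and the norm formula. The former was known for
classical types \cite{DE17}, and the latter for rank at most three \cite{BDM}.
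We prove both conjectures, and extend them, together with completeness, to
attractive couplings. We know of no earlier proof of completeness for the
attractive gas in finite volume, even in type $A$.

Several ideas are borrowed. Poisson summation over the Bethe roots is the
method of \cite{vD26}. There the resulting integrals are summed by a
$q$-series identity; we index them by the affine Weyl group and evaluate each
one by a convexity argument, an affine version of the usual proof that the
Hall--Littlewood functions are orthogonal. Demazure--Lusztig operators at the
critical level were brought into this problem in \cite{DE13}, and the continuum
limit follows \cite{vD06}. Viewing a Bethe algebra as the ring of functions on
a scheme of polynomial solutions is an idea of Mukhin, Tarasov, and Varchenko
\cite{MTV}.

\section{Alcove models and Hall--Littlewood functions}
\label{sec:alcove}

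\subsection{Alcove models}

For root systems we refer to \cite{Bou}. Let $V$ be a Euclidean space of
dimension $r$, let $\Phi\subset V$ be a reduced root system with positive roots
$\Phi^+$ and Weyl group $W_0$, and fix an integer $c\ge1$. We consider two
cases.

\smallskip
(S) $\Phi$ is irreducible of rank $r$, and $P$ is its weight lattice. Either
$m_\al=1$ for all $\al\in\Phi$, or $m_\al=|\varphi|^2/|\al|^2$, where $\varphi$
is the highest root. The lattice $\Gamma\subset P$ is spanned by the vectors
$cm_\al\al$.

(GL) $P=\ZZ^N$, $\Phi^+=\{\eps_i-\eps_j:i<j\}$, $m_\al=1$, and $\Gamma=c\ZZ^N$.
\smallskip

An {\it affine root} is a function $a=\ip{\cdot}{\al^\vee}+k$ on $V$ with
$\al\in\Phi$ and $k\in cm_\al\ZZ$. We write $\al_a=\al$ and
$s_a\la=\la-a(\la)\al_a$, and we identify $\al$ with the affine root having
$k=0$. The group $W$ of all maps $\tau_\beta v$, where $v\in W_0$ and
$\tau_\beta$ is the translation by $\beta\in\Gamma$, preserves $P$ and permutes
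the affine roots. The {\it alcove} $\A$ is defined by
$0<\ip{\cdot}{\al^\vee}<cm_\al$ for $\al\in\Phi^+$. Its walls correspond to the
{\it simple} affine roots, namely, the simple roots of $\Phi$ and (if
$\Phi\ne\emptyset$) one more root $a_0=\ip{\cdot}{\al_0^\vee}+c$. For $w\in W$,
let $\Sigma(w)$ be the set of affine roots that are positive on $\A$ and
negative on $w\A$.

In case (S), put $\PP=P\cap\bar\A$ and $\gamma=c\al_0$. In case (GL), put
$\PP=\{\la\in P: c>\la_1\ge\ldots\ge\la_N\ge0\}$ and $\gamma=c\eps_N$. In this
case $W$ contains the map $\pi\la=(\la_N+c,\la_1,\ldots,\la_{N-1})$, which
preserves $\A$, and every point of $P\cap\bar\A$ is taken to $\PP$ by a power
of $\pi$. In both cases $\PP\subset\bar\A$ meets each $W$-orbit in $P$ exactly
once, and $W_0\gamma$ spans $\Gamma$.

The {\it parameters} of the model are complex numbers $t_a,b_a$, constant on
$W$-orbits of affine roots, with $b_a=0$ unless $\al_a\in2P$. For $\la\in\PP$,
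let $W_\la$ be the stabilizer of $\la$ in $W$, and put
$$
W_\la(t)=\sum_{w\in W_\la}t_w,\qquad t_w=\prod_{a\in\Sigma(w)}t_a.
$$
We call the parameters {\it admissible} if $W_\la(t)\ne0$ for all $\la\in\PP$.
The state space $\F$ has a basis $e_\la$, $\la\in\PP$, and for admissible
parameters it carries the bilinear form
$$
(e_\la,e_\mu)=\delta_{\la\mu}/W_\la(t).
$$
If all $W_\la(t)$ are positive, the same formula defines a Hermitian scalar
product. Denote by $\Pi$ the repulsive domain $0<t_a<1$, $|b_a|<1-t_a$ (with
$b_a$ real). All points of $\Pi$ are admissible, and a polynomial in the
parameters that vanishes on $\Pi$ vanishes identically.

\smallskip\noindent{\bf Examples.}
Case (GL) with $c=M+1$ is the $q$-boson model. Case (S) with $b_a=0$ contains
the models of \cite{DE13,DEZ21}. For $\Phi=C_N$, $N\ge2$, with the second choice
of $m_\al$, we have $\PP=\{c\ge\la_1\ge\ldots\ge\la_N\ge0\}$ and five
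parameters; this is the setting of the open chain \cite{DEZ18}.

\subsection{Hall--Littlewood functions and Bethe equations}

Let $\TT={\rm Hom}(P,\CC^*)$, and let $\CC[P]$ be the algebra of Laurent
polynomials spanned by the $x^\la$, $\la\in P$. We write $x=e^{i\xi}$ if
$x^\la=e^{i\ip\xi\la}$, and $\partial_\eta$ for the derivative in $\xi$ along
$\eta\in V$. Put $\check f(x)=f(x^{-1})$. The algebra of {\it symmetric
functions} is $\La=\CC[P]^{W_0}$.

Let $\Delta=\prod_{\al\in\Phi^+}(1-x^{-\al})$. We call $x$ {\it regular} if
$\Delta(x)\ne0$, and {\it singular} otherwise. It is classical \cite{Bou,St}
that $\TT/W_0$ is smooth, with coordinates $p_1,\ldots,p_r$ given by the
fundamental characters (in case (GL), by the elementary symmetric polynomials),
and that $\det(\partial p/\partial\xi)$ is $\Delta$ times a nowhere vanishing
function. In particular, regular points have trivial stabilizers.

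For an affine root $a$ with $\al_a=\al$, put
$$
d_a=1-b_ax^{-\al/2}-t_ax^{-\al},\qquad C_a=\frac{d_a}{1-x^{-\al}},\qquad
S_a=\frac{C_{-a}}{C_a}=-x^{-\al}\frac{d_{-a}}{d_a}.
$$
We call $x$ {\it resonant} if $d_a(x)=0$ for some $a$. Let
$d=\prod_{\al\in\Phi^+}d_\al$ and $C=d/\Delta$, and set
$$
\R(f)=\sum_{v\in W_0}v(fC),\qquad R_\la=\R(x^\la),\qquad
\Psi(x)=\sum_{\la\in\PP}R_\la(x)e_\la .
$$
The $R_\la$ are the {\it Hall--Littlewood functions}, and $\Psi(x)$ is the {\it
Bethe vector}. The map $\R$ is $\La$-linear. As in Weyl's character formula, it
sends $\CC[P]$ to $\La$, and it sends holomorphic functions on a $W_0$-stable
open set to holomorphic functions. The Laurent polynomial $\R(1)$ is bounded
along every generic ray $x=e^{s\eta}$, $s\to+\infty$, so it is a constant.
Taking $\eta$ dominant, we find $\R(1)=W_0(t)$. Hence
\be
\R(g)=W_0(t)g,\qquad g\in\La.
\label{R1}
\ee

Put $S_w=\prod_{a\in\Sigma(w)}S_a$ and $E_\beta=x^\beta S_{\tau_\beta}$. For
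$w=\tau_\beta v$ we have $vS_a=S_{wa}$; also, $S_{-a}=S_a^{-1}$. Therefore
$S_{ww_1}=S_w\cdot vS_{w_1}$. Since $S_v=vC/C$ for $v\in W_0$, we obtain
\be
E_{\beta+\beta'}=E_\beta E_{\beta'},\qquad vE_\beta=E_{v\beta},\qquad
x^\beta S_{\tau_\beta v}\,C=E_\beta\cdot vC.
\label{E}
\ee
The {\it Bethe equations} are
\be
E_\beta(x)=1\qquad\mbox{for all }\beta\in\Gamma.
\label{bethe}
\ee

Let $K_a=-\partial\log S_a/\partial\log x^{\al_a}$. Then $K_{-a}=K_a$, and
$K_a=(1-t_a^2)/(d_ad_{-a})$ if $b_a=0$. The functions $d_a$ and $K_a$ depend on
the constant term of $a$ only modulo $2cm_\al$. Let
$\bar K_\al=\frac12(K_\al+K_{\al+cm_\al})$. The set $\Sigma(\tau_\beta)$
consists of $|\ip\beta{\al^\vee}|/(cm_\al)$ consecutive affine roots for each
$\al$ with $\ip\beta\al<0$. Applying this to $2\beta$, we get
\be
\partial_\eta\log E_\beta=i\ip{G\eta}\beta,\qquad
G\eta=\eta+\sum_{\al\in\Phi^+}\frac{\bar K_\al}{cm_\al}\ip\eta\al\al^\vee .
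\label{G}
\ee
The symmetric operator $G=G(x)$ is the {\it Gaudin matrix}. At regular
nonresonant points we put
\be
\G(x)=[P:\Gamma]\,C(x)C(x^{-1})\det G(x).
\label{gaudin}
\ee
This function is $W_0$-invariant.

To deal with the other points, we replace (\ref{bethe}) by an ideal of $\La$.
The group $W$ acts on $\CC[P]$ by $wx^\la=x^{w\la}$. For a simple affine root
$a$, consider the (shifted) Demazure--Lusztig operator
$$
D_af=C_{-a}(f-s_af).
$$
Let $\K\subset\CC[P]$ be the sum of the images of these operators and, in case
(GL), of $1-\pi$. All these operators are $\La$-linear, so $I=\R(\K)$ is an
ideal of $\La$. Let
$$
\B=\La/I,
$$
and let $X\subset\TT/W_0$ be the zero set of $I$. We use the same letter for a
point of $\TT$ and its orbit.

\begin{lemma}
\label{l:F}
Let $F=C_{-a_0}(1-E_\gamma)$ in case {\rm(S)} and $F=1-E_\gamma$ in case
{\rm(GL)}. Then $I=\R(F\,\CC[P])$. A regular nonresonant point belongs to $X$
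if and only if it satisfies {\rm(\ref{bethe})}.
\end{lemma}

\begin{proof}
If $a$ is a simple root of $\Phi$, then $CC_{-a}$ is $s_a$-invariant, so
$\R D_a=0$.

In case (S), we have $s_{a_0}=\tau_{-\gamma}s$ with $s=s_{\al_0}$, and
$\Sigma(s_{a_0})=\{a_0\}$. Write the last identity of (\ref{E}) for this element
and apply $s$ to it. This gives $x^\gamma C_{a_0}\cdot sC=C_{-a_0}E_\gamma C$.
Hence $s(CC_{-a_0}\cdot s_{a_0}f)=CC_{-a_0}E_\gamma f$, and
$\R(D_{a_0}f)=\R(Ff)$.

In case (GL), $D_{a_0}$ is conjugate by $\pi$ to one of the other $D_a$, so
$I=\R((1-\pi)\CC[P])$. Write $\pi=\tau_{v\gamma}v$. Since $S_\pi=1$,
(\ref{E}) gives $C\cdot\pi f=v(CE_\gamma f)$, whence $\R(f-\pi f)=\R(Ff)$.

On a regular orbit, $f$ can take arbitrary values. So a regular nonresonant
orbit lies in $X$ if and only if $E_\gamma=1$ at all its points. This is
equivalent to (\ref{bethe}), because $W_0\gamma$ spans $\Gamma$.
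\end{proof}

\begin{lemma}
\label{l:straight}
There is a linear projection $\sigma$ of $\CC[P]$ onto the span of the $x^\la$,
$\la\in\PP$, whose matrix entries are polynomials in the parameters, such that
$f-\sigma f\in\K$ for all $f$. For admissible parameters, the $R_\la$,
$\la\in\PP$, span $\B$.
\end{lemma}

\begin{proof}
Fix $\omega\in\A$. If $\mu\notin\bar\A$, choose a simple affine root $a$ with
$a(\mu)=-k<0$, and let $\la=s_a\mu$ and $\al=\al_a$. Then
$$
D_ax^\la=-(1-b_ax^{\al/2}-t_ax^\al)(x^{\la-\al}+\ldots+x^{\la-k\al}).
$$
Thus $x^\mu$ is congruent modulo $\K$ to a combination of monomials with
exponents in the segment $(\mu,\la]$. These exponents are closer to $\omega$
than $\mu$ is, so after finitely many steps all exponents lie in $\bar\A$. In
case (GL) we then move them to $\PP$ by powers of $\pi$. This defines $\sigma$.
The last claim follows since $\R$ maps $\CC[P]$ onto $\La$ by (\ref{R1}).
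\end{proof}

\subsection{Orthogonality in the repulsive regime}

Let $\TT_1\subset\TT$ be the compact torus, with Haar measure $dx$ of total
mass $1$.

\begin{proposition}
\label{prop:rep}
Let the parameters lie in $\Pi$. Then $X$ consists of $|\PP|$ regular orbits in
$\TT_1$, and the $R_\la$, $\la\in\PP$, form a basis of $\B$. The vectors
$\Psi(x)$, $x\in X$, form an orthogonal basis of $\F$, and
$\|\Psi(x)\|^2=\G(x)$.
\end{proposition}

\begin{proof}
Put $y=x^{-\al_a/2}$. In $\Pi$ we have $d_a=(1-\zeta y)(1-\zeta'y)$ with
$\zeta,\zeta'\in(-1,1)$. Thus, on $\TT_1$,
$$
S_a=-\frac{(y-\zeta)(y-\zeta')}{(1-\zeta y)(1-\zeta'y)},\qquad
K_a=\frac{1-\zeta^2}{2|1-\zeta y|^2}+\frac{1-\zeta'^2}{2|1-\zeta'y|^2}>0.
$$
So $|S_a|=1$, and $G$ is positive definite. Hence the map
$x\mapsto(\beta\mapsto E_\beta(x))$ is a finite covering of the torus
${\rm Hom}(\Gamma,U(1))$ by $\TT_1$. Its Jacobian with respect to the
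normalized Haar measures is $[P:\Gamma]\det G$. For smooth $f$, the image of
the measure $f\,dx$ has a smooth density. Evaluating the Fourier series of this
density at the identity, we get
\be
\sum_{x\in\TT_1:\ E_\beta(x)=1\ \forall\beta}\frac{f(x)}{[P:\Gamma]\det G(x)}
=\sum_{\beta\in\Gamma}\int_{\TT_1}fE_\beta\,dx .
\label{poisson}
\ee

Take $f=x^{-\mu}R_\la/C$ with $\la,\mu\in\PP$. This function is smooth on
$\TT_1$ and vanishes at the singular points. Let $X_1$ be the set of regular
orbits in $\TT_1$ that satisfy (\ref{bethe}). Since
$\sum_vv(x^{-\mu}/C)=\check R_\mu/(C\check C)$, the left-hand side of
(\ref{poisson}) is $\sum_{x\in X_1}R_\la(x)\overline{R_\mu(x)}/\G(x)$. By
(\ref{E}), the right-hand side is
$$
\sum_{w\in W}\int_{\TT_1}x^{w\la-\mu}S_w\,dx .
$$

Fix $w$, and let $\nu=w\la-\mu$. Each factor $S_a$, $a\in\Sigma(w)$, is an
absolutely convergent power series in $x^{-\al_a}$ (in $x^{-\al_a/2}$ if
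$b_a\ne0$) with constant term $t_a$. As $\mu\in\bar\A$ and $w\la\in w\bar\A$, we
have $a(\mu)\ge0\ge a(w\la)$, so that $\ip\nu{-\al_a}\ge0$. Therefore every
exponent $\kappa$ in the expansion of $x^\nu S_w$ satisfies
$\ip\kappa\nu\ge|\nu|^2$, and the integral vanishes unless $\nu=0$.

If $\nu=0$, then $\la=\mu$ and $w\in W_\la$. For $\omega\in\A$, all the vectors
$-\al_a$, $a\in\Sigma(w)$, have a positive scalar product with
$w\omega-\omega$. So the constant term of $S_w$ is $t_w$. We conclude that
\be
\sum_{x\in X_1}\frac{R_\la(x)\overline{R_\mu(x)}}{\G(x)}
=\delta_{\la\mu}W_\la(t).
\label{dual}
\ee

It follows that $|X_1|\ge|\PP|$. On the other hand, Lemmas~\ref{l:F} and
\ref{l:straight} give $|X_1|\le|X|\le\dim\B\le|\PP|$. So all these numbers are
equal, and (\ref{dual}) says that the square matrix
$\bigl(R_\la(x)/\sqrt{W_\la(t)\G(x)}\bigr)$ is unitary.
\end{proof}

\subsection{Realization of the alcove models in the algebra of symmetric
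functions}

For $g\in\La$, define the operator $H_g$ in $\F$ by
$$
H_ge_\mu=\sum_{\la\in\PP}(H_g)_{\la\mu}e_\la,\qquad\mbox{where}\qquad
\sigma(gx^\la)=\sum_{\mu\in\PP}(H_g)_{\la\mu}x^\mu .
$$
These are the Hamiltonians of the model. Their entries are polynomials in the
parameters, and
\be
gR_\la\equiv\sum_{\mu\in\PP}(H_g)_{\la\mu}R_\mu\pmod I.
\label{pieri}
\ee
Thus $H_g\Psi(x)=g(x)\Psi(x)$ for $x\in X$. Put
$$
\N(x)=(\Psi(x),\Psi(x^{-1}))
=\sum_{\la\in\PP}\frac{R_\la(x)R_\la(x^{-1})}{W_\la(t)}.
$$

\begin{proposition}
\label{prop:real}
Let the parameters be admissible.

{\rm(a)} The map $e_\la\mapsto R_\la/W_\la(t)$ is an isomorphism of $\F$ onto
$\B$. It takes $H_g$ to the operator of multiplication by $\check g$.

{\rm(b)} The joint eigenvectors of the $H_g$ are exactly the nonzero multiples
of the vectors $\Psi(x)$, $x\in X$.

{\rm(c)} The set $X$ is stable under $x\mapsto x^{-1}$, and
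$(\Psi(x),\Psi(x_1^{-1}))=0$ for distinct $x,x_1\in X$. The $\Psi(x)$ form a
basis of $\F$ if and only if $\N$ has no zeros on $X$.
\end{proposition}

\begin{proof}
In $\Pi$, the $R_\la$ are independent modulo $I$, so $\sigma f=0$ if and only if
$\R f\in I$. Together with (\ref{R1}), this gives
$$
\sigma D_ax^\mu=0,\qquad \sigma(1-\pi)x^\mu=0\ \mbox{ (case (GL))},\qquad
\sigma\R x^\mu=W_0(t)\,\sigma x^\mu\qquad(\mu\in P).
$$
These are polynomial identities in the parameters, so they hold everywhere.
Now let $f=\sigma f$ and $\R f\in I$, say $\R f=\R f_1$ with $f_1\in\K$. Then
$W_0(t)f=W_0(t)\sigma(f-f_1)=\sigma\R(f-f_1)=0$. Hence the $R_\la$,
$\la\in\PP$, form a basis of $\B$ for all admissible parameters.

By (\ref{pieri}), $\F$ is thus the dual space of $\B$, the operator $H_g$ is
the transpose of the multiplication by $g$, and $H_g=0$ if and only if
$g\in I$. A joint eigenvector is a functional $\ell$ with
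$\ell(gh)=g(x)\ell(h)$ for some $x\in X$ and all $g,h$. So it is a multiple of
the evaluation at $x$, which is $\Psi(x)$. Also, $\Psi(x)\ne0$, because
$R_0=W_0(t)$. This proves (b).

Let $g$ have real coefficients. In $\Pi$, the matrix $H_g$ is real, and
$H_{\check g}$ is its adjoint, since the two operators have conjugate
eigenvalues on the orthogonal basis of Proposition~\ref{prop:rep}. This means
that
\be
W_\mu(t)(H_g)_{\la\mu}=W_\la(t)(H_{\check g})_{\mu\la}.
\label{sym}
\ee
The identity (\ref{sym}) is polynomial in the parameters and linear in $g$, so
it always holds. Together with (\ref{pieri}), it gives (a).

It also shows that $\check I=I$ and $(H_gf,f_1)=(f,H_{\check g}f_1)$. Hence
$(g(x)-g(x_1))(\Psi(x),\Psi(x_1^{-1}))=0$ for all $g$, which is the
orthogonality in (c). If the $\Psi(x)$ form a basis, then $\N(x)\ne0$, because
the form is nondegenerate. Conversely, if $\N$ has no zeros on $X$, then the
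form is nondegenerate on the span of the $\Psi(x)$. The orthogonal complement
of this span is stable under all $H_g$ and, by (b), contains no joint
eigenvector. So it is zero.
\end{proof}

\begin{corollary}
\label{cor:pos}
Let the parameters be real, with all $W_\la(t)>0$; for example, let all
$t_a\ge0$. Then $|X|=|\PP|$, the vectors $\Psi(x)$, $x\in X$, form an
orthogonal basis of $\F$, and $\|\Psi(x)\|^2=\N(x)$. The map
$e_\la\mapsto R_\la/W_\la(t)$ is an isometry of $\F$ onto $\ell^2(X,1/\N)$.
\end{corollary}

\begin{proof}
By (\ref{sym}), $H_g^*=H_{\check g}$ for real $g$. Hence
$\overline{g(x)}=g(x^{-1})$ on $X$ for such $g$. Taking $g=R_\la$, we see that
$\Psi(x^{-1})=\overline{\Psi(x)}$, so $\N(x)=\|\Psi(x)\|^2>0$. Now apply
Proposition~\ref{prop:real}(c).
\end{proof}

\begin{lemma}
\label{l:cont}
{\rm(a)} Suppose that $g\in\La$ depends polynomially on the parameters and
vanishes on $X$ whenever the parameters lie in $\Pi$. Then $g\in I$ for all
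admissible parameters.

{\rm(b)} For admissible parameters, every $x\in X$ is a limit of regular
nonresonant solutions of {\rm(\ref{bethe})} taken at admissible parameters that
tend to the given ones.
\end{lemma}

\begin{proof}
(a) The matrix $H_g$ is polynomial in the parameters and vanishes on $\Pi$.

(b) Let $U=\Delta\check\Delta\prod_{\al\in\Phi}d_\al d_{\al+cm_\al}\in\La$. Its
zeros are the singular and the resonant points. The polynomial $\det H_U$ does
not vanish on $\Pi$. So we can approach the given parameters by a sequence of
admissible ones at which $U$ has no zeros on $X$.

At each term of this sequence, list the points of $X$ with multiplicities as
$x^{(1)},\ldots,x^{(|\PP|)}$, so that $\det(z-H_g)=\prod_j(z-g(x^{(j)}))$ for
all $g$. For a fixed $g$, these eigenvalues stay bounded. Since $\La$ is
finitely generated and $\TT\to\TT/W_0$ is proper, we may pass to a subsequence
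along which every $x^{(j)}$ converges. In the limit, $g(x)$ is an eigenvalue of
$H_g$, hence equals one of the numbers $g(\lim x^{(j)})$, for every $g\in\La$.
Therefore the orbit of $x$ is one of the limit orbits. It remains to apply
Lemma~\ref{l:F}.
\end{proof}

\subsection{Bethe roots and Gaudin's formula}

Let $x$ be a nonresonant solution of (\ref{bethe}). Define the {\it Yang--Yang
function} $Y$ near $x$ by
$$
Y(x)=0,\qquad i\,\partial_\beta Y=\log E_\beta\quad(\beta\in\Gamma),
$$
with the branch of the logarithm close to $0$. It exists because $G$ is
symmetric, and its Hessian in $\xi$ is $G$. By (\ref{E}), it is invariant under
the stabilizer of $x$, so it is a holomorphic function of $p_1,\ldots,p_r$. The
same formulas define $Y$ for nearby values of the parameters, and it depends on
them holomorphically.

We call the solution $x$ {\it critical} if $\partial Y/\partial p_j=0$ at $x$
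for all $j$. Every regular solution is critical, while for a singular solution
this is an additional condition. For a critical solution, put
\be
\G(x)=[P:\Gamma]\;d\,\check d\;
\frac{\det(\partial p/\partial\xi)^2}{\Delta\check\Delta}\;
\det\left(\frac{\partial^2Y}{\partial p_j\partial p_l}\right).
\label{gaudin2}
\ee
The fraction is holomorphic and nowhere zero. By the chain rule,
(\ref{gaudin2}) agrees with (\ref{gaudin}) at regular solutions.

Let $Z$ be the finite set of values taken by $x^{-\al_a}$ at the zeros of
$d_a$, for all $a$. If all $b_a=0$, then $Z=\{t_a^{-1}:t_a\ne0\}$.

\begin{proposition}
\label{prop:norm}
Let the parameters be admissible.

{\rm(a)} A nonresonant point belongs to $X$ if and only if it is a critical
solution of the Bethe equations. At such a point,
$$
\sum_{\la\in\PP}\frac{R_\la(x)R_\la(x^{-1})}{W_\la(t)}=\G(x).
$$

{\rm(b)} If no nonempty product of elements of $Z$ {\rm(}with repetitions
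allowed{\rm)} equals $1$, then $X$ contains no resonant points. This is the
case if $Z$ lies outside the unit circle {\rm(}repulsion{\rm)}, if $Z$ lies
inside it {\rm(}attraction{\rm)}, or if all $b_a=0$ and all $t_a$ are equal to
one number that is not a root of unity.
\end{proposition}

\begin{proof}
(a) Multiply $\N-\G$, with $\G$ given by (\ref{gaudin}), by
$\prod_\la W_\la(t)$ and by a large power of the function $U$ from the proof of
Lemma~\ref{l:cont}. We obtain an element of $\La$ that is polynomial in the
parameters. By Proposition~\ref{prop:rep} and Lemma~\ref{l:cont}(a), it lies in
$I$. Hence $\N=\G$ at all regular nonresonant points of $X$, for all admissible
parameters.

Let $x\in X$ be nonresonant, and approximate it as in Lemma~\ref{l:cont}(b).
Then $x$ satisfies (\ref{bethe}). At the approximating points,
$\partial Y/\partial p_j=0$ and $\N$ is equal to (\ref{gaudin2}). Both relations
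are continuous in the point and in the parameters, so they hold at $x$.

Conversely, let $x$ be a critical solution. Extend $Y$ to a $W_0$-invariant
function near the orbit of $x$. There
$$
1-E_\gamma=h\sum_j\frac{\partial Y}{\partial p_j}\,\partial_\gamma p_j
$$
with a holomorphic $h$. In case (S), the function $\partial_\gamma p_j$ is odd
under $s_{\al_0}$, hence divisible by $1-x^{\al_0}$. So in both cases
$F=\sum_jF_j\,\partial Y/\partial p_j$ with holomorphic $F_j$. Then
$\R(Ff)=\sum_j\R(F_jf)\,\partial Y/\partial p_j$ vanishes at $x$ for every $f$,
and $x\in X$ by Lemma~\ref{l:F}.

(b) Clear the denominators in (\ref{bethe}). By Lemma~\ref{l:cont}(b), every
$x\in X$ satisfies
\be
\prod_{a\in\Sigma(\tau_\beta)}d_a
=x^\beta\prod_{a\in\Sigma(\tau_\beta)}(-x^{-\al_a}d_{-a}),
\qquad\beta\in\Gamma.
\label{cleared}
\ee
Suppose that the set $\Phi_x=\{\al_a:d_a(x)=0\}$ is nonempty. A nontrivial
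relation $\sum_{\al\in\Phi_x}n_\al\al=0$ with integers $n_\al\ge0$ would give
$\prod(x^{-\al})^{n_\al}=1$, contrary to the assumption. So $\Phi_x$ lies in an
open half-space, and there is $\beta\in2\Gamma$ with $\ip\beta\al<0$ for all
$\al\in\Phi_x$. For this $\beta$, the left-hand side of (\ref{cleared}) contains
a vanishing factor. The right-hand side does not, since
$\ip\beta{\al_{-a}}>0$ for $a\in\Sigma(\tau_\beta)$. This is a contradiction.
\end{proof}

\smallskip\noindent{\bf Remark.}
Resonant points of $X$ are possible when the assumption of (b) fails.
Proposition~\ref{prop:real} and Corollary~\ref{cor:pos} cover them, and
Lemma~\ref{l:cont}(b) gives $\N$ there as a limit of values of $\G$. We have no
closed formula for this limit for a general root system. In case (GL) with
$t\ne1$, formula (\ref{qnorm}) below has no exceptions.

\section{$q$-Boson model and Baxter's equation}
\label{sec:q}

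\subsection{$q$-Boson model}

Let $t=q^2$, $[n]=1+t+\ldots+t^{n-1}$, and $M\ge1$. At each site $j=0,\ldots,M$
we take a Fock space with
$$
B_j^\dagger|n\rangle=[n+1]\,|n+1\rangle,\qquad B_j|n\rangle=|n-1\rangle,\quad
B_j|0\rangle=0,\qquad \langle n|n\rangle=1/[n]!.
$$
Consider case (GL) with $c=M+1$. For $\la\in\PP$, let $n_j$ be the number of
parts of $\la$ equal to $j$, and identify $e_\la$ with
$\bigotimes_{j=0}^M|n_j\rangle$. Since $W_\la(t)=\prod_j[n_j]!$, this
identifies $\F$ with the $N$-particle space, including its scalar product.
Moreover, $R_\la/W_\la(t)$ is the Hall--Littlewood polynomial
$P_\la(x_1,\ldots,x_N;t)$ of \cite[Ch.~III]{Mac}.

The monodromy matrix is
$$
T(u)=L_M(u)\ldots L_0(u),\qquad
L_j(u)=\begin{pmatrix}u^{-1}&(1-t)B_j^\dagger\\ B_j&u\end{pmatrix},
$$
and $B(u)$ denotes its upper right entry. The transfer matrix
$u^{M+1}\,{\rm tr}\,T(u)$ is a monic polynomial of degree $M+1$ in $z=u^2$. Its
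coefficient of $z$ is $(1-t)\sum_jB_{j+1}^\dagger B_j$, with $j$ taken modulo
$M+1$. This operator and its transpose make up the hopping Hamiltonian.

We use two known facts. The first is Tsilevich's expansion
\cite[Proposition~4]{Ts}, which in our notation reads
$$
B(u_1)\ldots B(u_N)|0\rangle
=(1-t)^N(u_1\ldots u_N)^{-M}\,\Psi(u_1^2,\ldots,u_N^2).
$$
(In \cite{Ts}, the monomial factor is omitted and the basis vectors at site $0$
are multiplied by $(1-t)^{n_0}[n_0]!$, which turns $(1-t)^NR_\la$ into
$Q_\la$.) The second is the algebraic Bethe Ansatz \cite{BIK,KBI,Korff}. If the
numbers $x_i=u_i^2$ are distinct and satisfy
$$
E_{c\eps_i}=x_i^{M+1}\prod_{j\ne i}\frac{x_i-tx_j}{tx_i-x_j}=1,
\qquad i=1,\ldots,N,
$$
then the transfer matrix acts on this vector as the scalar
\be
\Theta(z)=\prod_i\frac{x_i-tz}{x_i-z}+z^{M+1}\prod_i\frac{z-tx_i}{z-x_i}.
\label{theta}
\ee
We need these facts only for $0<t<1$.

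\subsection{Realization of the transfer matrix in the algebra of symmetric
functions}

Let $Q_M(z)=\sum_{k=0}^Mq_k(x;t)z^k$ be the truncation of the series
$\prod_i(1-tx_iz)/(1-x_iz)$. Put
$$
\chi(z)=\prod_i(z-x_i)=\sum_{l=0}^N\chi_lz^l,\qquad
\tilde\chi(z)=\prod_i(tz-x_i)+z^{M+1}\prod_i(z-tx_i).
$$
Let $\sum_{k=0}^{N-1}r_kz^k$ be the remainder of $\tilde\chi(z)$ modulo
$\chi(z)$. The $r_k$ are polynomials in $t,\chi_0,\ldots,\chi_{N-1}$.

\begin{proposition}
\label{prop:q}
Let $t$ be any complex number with $t^k\ne1$ for $1\le k\le N$.

{\rm(a)} We have $I=(r_0,\ldots,r_{N-1})$. Thus $x\in(\CC^*)^N$ belongs to $X$
if and only if $\chi$ divides $\tilde\chi$.

{\rm(b)} The correspondence $e_\la\leftrightarrow P_\la$ identifies the
$N$-particle space with $\La/I$, and the transfer matrix with the
multiplication by $Q_M(z)+z^{M+1}$. The coefficients of this polynomial
generate $\La/I$. Hence the eigenvectors of the transfer matrix {\rm(}for all
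$z$ at once{\rm)} are exactly the nonzero multiples of the $\Psi(x)$, $x\in X$,
and their eigenvalues $\tilde\chi/\chi$ are distinct.

{\rm(c)} For every $x\in X$,
\be
\N(x)=(t-1)^{-N}
\det\left(\frac{\partial r_k}{\partial\chi_l}\right)_{k,l=0}^{N-1}.
\label{qnorm}
\ee

{\rm(d)} If $t>-1$ is real, in particular for all $q\ge0$, $q\ne1$, then
$|X|=\binom{N+M}N$, the $\Psi(x)$ form an orthogonal basis, and
{\rm(\ref{qnorm})} is the squared norm of $\Psi(x)$.
\end{proposition}

\begin{proof}
The parameter $t$ is admissible. We have the identity
\be
\sum_kr_kx_i^k=\tilde\chi(x_i)=(1-E_{c\eps_i})\prod_{j=1}^N(tx_i-x_j).
\label{rE}
\ee

(a) For $0<t<1$ and $x\in X$, the $x_i$ are distinct, so (\ref{rE}) gives
$r_k(x)=0$. By Lemma~\ref{l:cont}(a), $r_k\in I$. Conversely, (\ref{rE}) with
$i=N$ gives
$$
\R(Ff)=\sum_kr_k\,\R\Bigl(fx_N^k\Big/\prod_j(tx_N-x_j)\Bigr).
$$
Since $t\ne1$, the denominator divides $d$ in $\CC[P]$. So the coefficients of
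the $r_k$ lie in $\La$, and $I\subset(r_0,\ldots,r_{N-1})$ by Lemma~\ref{l:F}.

(b) Let $0<t<1$ and $x\in X$. The eigenvalue (\ref{theta}) is a monic polynomial
of degree $M+1$. Expanding it at $z=0$, we find that it equals
$g(z)=\check Q_M(z)+z^{M+1}$. Since the $\Psi(x)$ form a basis, the transfer
matrix is $H_{g(z)}$. Both operators are polynomial in $t$, so they coincide for
all $t$, and Proposition~\ref{prop:real}(a) gives the first claim.

By (\ref{theta}) and Lemma~\ref{l:cont}(a), Baxter's equation
$g(z)\chi(z)=\tilde\chi(z)$ holds in $\B$. Its coefficient of $z^k$,
$1\le k\le N$, expresses $(1-t^k)\chi_k$ linearly through
$\chi_0,\ldots,\chi_{k-1}$, with coefficients in the subalgebra
$\B_0\subset\B$ generated by the coefficients of $g(z)$. Hence all the ratios
$\chi_k/\chi_0$ lie in $\B_0$, including $\chi_N/\chi_0=1/\chi_0$. As $\B$ is
finite-dimensional, $\chi_0\in\B_0$ as well, so $\B_0=\B$. The coefficients of
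$Q_M$ also generate $\B$, because $\check I=I$. The remaining claims follow from
Proposition~\ref{prop:real}(b).

(c) Let $0<t<1$. Differentiate (\ref{rE}) and the identity $\chi(x_i)=0$ at a
point of $X$. Using (\ref{G}), we get
$$
\sum_kx_i^k\,dr_k=-\prod_j(tx_i-x_j)\cdot\sum_lcG_{il}\frac{dx_l}{x_l},\qquad
\sum_{k<N}x_i^k\,d\chi_k=-\prod_{j\ne i}(x_i-x_j)\,dx_i .
$$
Taking exterior products over $i$ and dividing, we obtain
$$
\det\left(\frac{\partial r_k}{\partial\chi_l}\right)
=(t-1)^Nc^N\det G\prod_{i\ne j}\frac{tx_i-x_j}{x_i-x_j}=(t-1)^N\G(x).
$$
So (\ref{qnorm}) holds for $0<t<1$. Clear the denominators that depend on $t$
and apply Lemma~\ref{l:cont}(a).

(d) For $t>-1$, all $[n]$ with $n\ge1$ are positive, so Corollary~\ref{cor:pos}
applies.
\end{proof}

\smallskip\noindent{\bf Example.}
Let $N=2$, $M\ge2$, and $q^2=(M+3)/(M-1)$. If $y^{M+1}=-1$, then $\tilde\chi$
and its derivative vanish at $y$ for $\chi=(z-y)^2$. So $(y,y)\in X$. At this
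value of $q$, the Bethe vectors with distinct roots therefore miss at least
$M+1$ states. For $M=2$, $t=5$, and $y=-1$, the coordinates of $\Psi$ are
$R_{00}=R_{11}=R_{22}=6$ and $R_{10}=R_{20}=R_{21}=-2$. Thus
$\|\Psi\|^2=18+12=30$, while the right-hand side of (\ref{qnorm}) is
$480/16=30$.

\section{Bose gas on a Weyl alcove}
\label{sec:gas}

\subsection{Bose gas}

Take case (S) with $m_\al=1$ and $c=1$, so that $\Gamma$ is the root lattice.
Let $k_\al$ be real numbers depending only on $|\al|$. Denote by ${\cal L}_k$
the operator $-\nabla^2$ in $L^2(\A)$ with the boundary condition
$\partial_{\al_a}f=k_{\al_a}f$ on the wall of each simple affine root $a$. More
precisely, it is the self-adjoint operator associated with the form
$$
\int_\A|\nabla f|^2
+\sum_{a\ {\rm simple}}\frac{k_{\al_a}}{|\al_a|}\int_{\bar\A\cap\{a=0\}}|f|^2,
\qquad f\in H^1(\A).
$$
In type $A$ this is the Lieb--Liniger gas on a circle, in center-of-mass
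coordinates.

For $\xi\in V_\CC$, write $\xi_\al=\ip\xi\al$, and put
$$
\hat C(\xi)=\prod_{\al\in\Phi^+}\frac{\xi_\al-ik_\al}{\xi_\al},\qquad
\psi_\xi(y)=\sum_{v\in W_0}\hat C(v\xi)e^{i\ip{v\xi}y}\quad(y\in\bar\A).
$$
The function $\psi_\xi$ is entire and $W_0$-invariant in $\xi$, and
$\psi_\xi(0)=|W_0|$. For every invariant polynomial $p$, we have
$p(-i\partial)\psi_\xi=p(\xi)\psi_\xi$. The Bethe equations and the Gaudin
matrix are now
$$
\hat E_\beta=e^{i\ip\xi\beta}\prod_{\al\in\Phi^+}
\left(\frac{\xi_\al-ik_\al}{\xi_\al+ik_\al}\right)^{\ip\beta{\al^\vee}}=1
\quad(\beta\in\Gamma),\qquad
\hat G\eta=\eta+\sum_{\al\in\Phi^+}
\frac{2k_\al\ip\eta\al}{k_\al^2+\xi_\al^2}\,\al^\vee .
$$
We call $\xi$ regular if all $\xi_\al\ne0$, and resonant if $\xi_\al=ik_\al$ for
some $\al\in\Phi$. The function $Y$ and the critical solutions are defined as
before, with $p_1,\ldots,p_r$ being real basic invariant polynomials of $W_0$.

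We use the following theorem of Emsiz \cite{Em}. If all $k_\al>0$, then there
is a set of real regular solutions $\xi$ of the Bethe equations such that the
$\psi_\xi$ are eigenfunctions of ${\cal L}_k$ and span a dense subspace of
$L^2(\A)$.

\subsection{Completeness and norms for arbitrary couplings}

\begin{proposition}
\label{prop:gas}
For all real couplings $k_\al$, there is a set $\hat X\subset V_\CC/W_0$ such
that the $\psi_\xi$, $\xi\in\hat X$, form an orthogonal basis of $L^2(\A)$
consisting of eigenfunctions of ${\cal L}_k$. Every nonresonant $\xi\in\hat X$
is a critical solution of the Bethe equations, and
\be
\int_\A|\psi_\xi|^2
=|W_0|\,{\rm vol}(\A)\,\hat C(\xi)\hat C(-\xi)\det\hat G(\xi).
\label{cnorm}
\ee
At a singular point, $\det\hat G$ is to be written as
$\det(\partial p/\partial\xi)^2\det(\partial^2Y/\partial p_j\partial p_l)$, and
the first factor cancelled against the denominator of $\hat C(\xi)\hat C(-\xi)$.
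If the $k_\al$ are all positive or all negative, then $\hat X$ contains no
resonant points.
\end{proposition}

\begin{proof}
{\it Step 1: positive couplings.} Consider the lattice model of level $c$ with
$t_a=e^{-k_{\al_a}/c}$ and $b_a=0$. Its set of weights is $P\cap c\bar\A$, and
its translation lattice is $c\Gamma$. Put $x=e^{i\xi/c}$. As $c\to\infty$, the
functions $E_{c\beta}(x)$, $C(x)$, and $G(x)$ converge to $\hat E_\beta(\xi)$,
$\hat C(\xi)$, and $\hat G(\xi)$, uniformly in a complex neighborhood of any
real regular $\xi$.

Since $\hat G>0$, the implicit function theorem shows that a real regular
solution $\xi$ is a limit of real $\xi_c$ for which $x_c=e^{i\xi_c/c}$ solves
(\ref{bethe}). For large $c$, the point $x_c$ is regular, and distinct orbits
$\xi$ give distinct orbits $x_c$. We have $R_\la(x_c)-\psi_\xi(\la/c)\to0$
uniformly in $\la$. Also, $W_\la(t)\ge1$, with equality off the walls.

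Multiply the relations of Proposition~\ref{prop:rep} by
$c^{-r}{\rm vol}(V/P)$. The scalar products become Riemann sums, and
$c^{-r}{\rm vol}(V/P)[P:c\Gamma]={\rm vol}(V/\Gamma)=|W_0|\,{\rm vol}(\A)$. In
the limit we get the orthogonality and (\ref{cnorm}). Completeness is Emsiz's
theorem.

\smallskip
{\it Step 2: continuation of the basis.} Let $k$ be arbitrary, and consider the
couplings $k_\al+s$. By the trace inequality, the boundary terms of the form
have relative bound $0$. So ${\cal L}_{k+s}$ is a self-adjoint holomorphic
family of type (B) with compact resolvent. By \cite[Theorem~VII.3.9,
Remark~VII.4.22]{Kato}, there are eigenfunctions $\phi_n(s)$ and eigenvalues
$\epsilon_n(s)$, real-analytic in $s\in{\mathbb R}$, such that the $\phi_n(s)$
form an orthonormal basis for every $s$.

Call $s$ {\it good} if all $k_\al+s>0$ and no two different functions
$\epsilon_n$ take the same value at $s$. There are uncountably many good $s$, so
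a real-analytic identity that holds for them holds on all of ${\mathbb R}$. Fix
a maximal set of indices sharing the same function $\epsilon_n$. It is finite,
say $\{1,\ldots,m\}$. For good $s$, the span of $\phi_1(s),\ldots,\phi_m(s)$ is
a whole eigenspace. By Step~1, it has an orthogonal basis of functions
$\psi_\xi$ with real $\xi$. Hence, for $p=p_1,\ldots,p_r$,
\be
p(-i\partial)\phi_n(s)=\sum_{l=1}^mh^p_{ln}(s)\phi_l(s),\qquad n=1,\ldots,m,
\label{hp}
\ee
as distributions in the open set $\A$, with Hermitian matrices $h^p(s)$.

Given any real $s_0$, choose $f_1,\ldots,f_m\in C_c^\infty(\A)$ such that
$\delta(s)=\det\bigl(\int\phi_n(s)f_l\bigr)$ does not vanish at $s_0$. Pair
(\ref{hp}) with the $f_l$ and solve for $h^p(s)$ by Cramer's rule. This
expresses $h^p(s)$ as a real-analytic matrix on ${\mathbb R}$ divided by
$\delta(s)$. With this $h^p(s)$, both the Hermitian symmetry and the pairing of
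(\ref{hp}) with any test function become real-analytic identities after
clearing denominators. They hold for good $s$, hence near $s_0$. So (\ref{hp})
holds for all real $s$, with commuting real-analytic Hermitian matrices
$h^p(s)$.

At a good $s$, these matrices have simple joint spectrum, because the $p_j$
separate orbits. Thus some fixed real linear combination of them has simple
spectrum for all $s$ outside a discrete set. Diagonalize it by a real-analytic
unitary matrix \cite[Theorem~II.6.1]{Kato}. This diagonalizes all the $h^p(s)$
outside the discrete set, hence everywhere. So we may assume that
$p_j(-i\partial)\phi_n(s)=p_j(\xi_n(s))\phi_n(s)$, where the curve
$\xi_n(s)\in V_\CC/W_0$ has real-analytic coordinates $p_j(\xi_n(s))$.

An invariant entire function of $\xi$ is an entire function of
$p_1,\ldots,p_r$. Hence the function $\psi_{\xi_n(s)}$, formed with the
couplings $k+s$, is real-analytic in $s$. It is proportional to $\phi_n(s)$ for
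good $s$, and therefore for all $s$. It never vanishes identically, since
$\psi_\xi(0)=|W_0|$. So we can take $\hat X=\{\xi_n(0)\}$.

\smallskip
{\it Step 3: Bethe equations and norms.} The invariant polynomial
$\hat U=\prod_{\al\in\Phi}\xi_\al(\xi_\al-ik_\al-is)$ is nonzero at $\xi_n(s)$
for good $s$, so it has only isolated zeros along this curve. Formula
(\ref{cnorm}) multiplied by a large power of $\hat U$ is a real-analytic
identity along the curve. So is the vanishing of the elementary symmetric
functions of the $W_0$-translates of any Bethe equation with its denominators
cleared. These identities hold for good $s$, hence for all $s$.

Thus, for small $s\ne0$, the point $\xi_n(s)$ is a regular nonresonant solution
that satisfies (\ref{cnorm}). If $\xi_n(0)$ is nonresonant, we let $s\to0$ as in
the proof of Proposition~\ref{prop:norm}(a).

Finally, let the $k_\al$ be all positive or all negative. The roots $\al$ with
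$\xi_\al=ik_\al$ satisfy $\ip{{\rm Im}\,\xi}\al=k_\al$, so they lie in an open
half-space. If there are any, take $\beta\in\Gamma$ with $\ip\beta\al>0$ for all
of them. Then in the cleared equation
$$
e^{i\ip\xi\beta}\prod_{\al:\,\ip\beta\al>0}(\xi_\al-ik_\al)^{\ip\beta{\al^\vee}}
=\prod_{\al:\,\ip\beta\al>0}(\xi_\al+ik_\al)^{\ip\beta{\al^\vee}}
$$
the left-hand side vanishes and the right-hand side does not. Hence
$\xi\notin\hat X$.
\end{proof}

\end{document}
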